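\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{conjc}[theor]{Conjecture}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm}$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{Disjoint couplings and extinction in \\ the spatial Lotka--Volterra model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the spatial Lotka--Volterra model of Neuhauser and Pacala, two species compete for the sites of $\Z^d$. We prove that, when competition between species is at least as strong as competition within species, a species that is not strictly the better competitor cannot survive from a finite set. This holds in every dimension and for every dispersal kernel. It includes the symmetric model, which earlier comparison and perturbation results do not reach. The proof couples copies of the process started from disjoint sets so that they stay disjoint. It shows that the expected population never exceeds the volume of a box containing the initial set, and it also applies to the $q$-voter model for all $q\geq1$ and to the Sznajd model. For a strictly inferior competitor with finite range dispersal, the expected population tends to zero. Finally, we use the same coupling to prove a conjecture of De Santis on the zero-temperature Ising model on one-dimensional periodic graphs.
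\end{abstract}

\section{Introduction}

One of the first questions asked about a model of competition is whether a few individuals of one species can establish themselves in a territory held by another. For a differential equation, the answer comes from linearizing at the equilibrium of the resident. In an interacting particle system the invaders form clusters, and their fate depends on the motion of the boundary of a large random set. The most delicate case is that of two types with symmetric roles. The boundary then has no preferred direction, so there is no margin to absorb the errors of an approximation.

This article answers the invasion question for a class of such systems by an argument that involves no approximation. Its main application is to the model of Neuhauser and Pacala \cite{NP}. Since that model is a nonlinear version of the voter model, we first describe this family of processes and recall what is known. \medskip

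\noindent{\bf Linear and nonlinear voter models} --
Each site of $\Z^d$ is of type 0 or type 1, and a configuration is identified with its set of type 1 sites. Fix a probability distribution $p$ on $\Z^d$ with $p(0)=0$, called the kernel. The frequency of type 1 around $x$ in configuration $A$ is
$$ f(x,A)\ =\ \sum_{y\in A}\,p(y-x). $$
Given bounded functions $\beta,\delta:[0,1]\to[0,\infty)$, the nonlinear voter model (see \cite{CD}) has generator
\begin{equation}\label{eq:generator}
\begin{array}{rcl}
 LF(A) &=& \displaystyle\sum_{x\notin A}\ \beta(f(x,A))\,[F(A\cup\{x\})-F(A)] \vspace{4pt}\\
 &&\displaystyle+\ \sum_{x\in A}\ \delta(1-f(x,A))\,[F(A\setminus\{x\})-F(A)].
\end{array}
\end{equation}
We write $\xi_t^A$ for the process started from $A$. It \emph{dies out} if $\xi_t^A=\varnothing$ for some $t$. Type 1 is said to \emph{survive} if, for some finite $A$, the process has a positive probability of not dying out.

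The choice $\beta(u)=\delta(u)=u$ gives the voter model \cite{CS,HL}. Its population size is a nonnegative martingale, so finite populations die out. The choice $\beta(u)=\delta(u)=u^q$ gives the $q$-voter model \cite{CMP}, which Agarwal, Simper and Durrett \cite{ASD} studied rigorously for $q$ close to one. In nonlinear models the martingale is lost in general, and so is the duality with coalescing random walks. \medskip

\noindent{\bf The spatial Lotka--Volterra model} --
In the model of \cite{NP}, a plant of type $i$ dies at a rate equal to the local frequency of its own type plus $\alpha_i\geq0$ times that of the other type. It is immediately replaced by the offspring of a neighbor chosen according to $p$. This is \eqref{eq:generator} with
\begin{equation}\label{eq:LV}
 \beta(u)\ =\ u+(\alpha_0-1)\,u^2\qquad\hbox{and}\qquad \delta(u)\ =\ u+(\alpha_1-1)\,u^2 .
\end{equation}
Type 1 is the better competitor when $\alpha_0>\alpha_1$. When both parameters exceed one, the mean-field equation is bistable and neither species can invade the other, a situation known as founder control. In space this conclusion fails, because a sufficiently strong competitor does invade \cite{NP}. The problem is then to determine the parameters for which type 1 survives.

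Two kinds of results are available for symmetric, irreducible kernels with finite range. The first comes from comparison with biased voter models \cite{NP}. It shows that type 1 dies out when
$$ p_*\,(\alpha_1-1)\ \geq\ \alpha_0-1\ \geq\ 0, $$
where $p_*\leq1/2$ is the smallest positive value of $p$. The second treats the model as a small perturbation of the voter model. Cox and Perkins proved survival in wedges with tip at $(1,1)$, in \cite{CP07} for $d\geq3$ and in \cite{CP08} for $d=2$. For $d\geq3$, Cox, Durrett and Perkins \cite{CDP} proved that type 0 takes over when $\alpha_1-1>(1+\epsilon)(\alpha_0-1)$ and $0\leq\alpha_0-1<r_0(\epsilon)$. None of these results covers the half-line $\alpha_0=\alpha_1>1$, or a full neighborhood of any of its points on either side.

The population size is not a supermartingale on this half-line. For the nearest neighbor kernel on $\Z^2$ and $\alpha_0=\alpha_1=\alpha$, the sides of a large square contribute nothing to its drift, and each corner contributes $-(\alpha-1)/8$. However, a single hole in the middle of the square contributes $3(\alpha-1)/4$, which makes the total positive. \medskip

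\noindent{\bf Disjoint couplings} --
Instead of following the shape of one population, we run many populations at once. Consider a nonexplosive Markov chain on the finite subsets of a countable set. We say that it \emph{admits disjoint couplings} if, for all pairwise disjoint finite sets $A_1,\ldots,A_k$, the processes started from these sets can be built on one probability space so that
$$ \xi_t^{A_i}\cap\xi_t^{A_j}\ =\ \varnothing\qquad\hbox{for all } i\neq j \hbox{ and } t\geq0. $$
Each process must have the law it would have alone in a sea of type 0. For the voter model, such a coupling is given by the classical multitype voter model. We show that one also exists whenever the rates are superadditive, and that its existence leaves no room for growth.

\section{Extinction of finite populations}

The following is Conjecture 2 of \cite{NP}, in the form given in \cite{CDP}. A type \emph{takes over} if, starting from any configuration with infinitely many sites of that type, almost surely each site is eventually of that type forever.

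\begin{conjc} --\label{co:NP}
Assume that $\alpha_0,\alpha_1>1$. Then type 1 takes over when $\alpha_0>\alpha_1$, and type 0 takes over when $\alpha_0<\alpha_1$.
\end{conjc}
This suggests that the diagonal is the critical line for survival, and leaves open what happens on that line. Our main result is that survival is impossible on the diagonal and everywhere above it. By a box we mean a product of $d$ finite intervals of integers.

\begin{theor} --\label{th:LV}
Consider the Lotka--Volterra model with $\alpha_1\geq\max(1,\alpha_0)$, in any dimension and with any kernel. For every finite set $A$ and every box $B\supset A$,
\begin{equation}\label{eq:bound}
 E\,(\card\xi_t^A)\ \leq\ \min\,\{\card B,\ \card(A-A)\}\qquad\hbox{for all } t\geq0,
\end{equation}
and the process started from $A$ dies out almost surely.
\end{theor}
In particular, neither species survives in the symmetric model with $\alpha\geq1$. Applying the theorem to each type in turn also shows that both species can survive only if $\alpha_0<1$ and $\alpha_1<1$. Thus the mean-field condition for mutual invasibility remains necessary in space. The bound \eqref{eq:bound} is an equality for the voter model started from a box.

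Theorem \ref{th:LV} does not prove Conjecture \ref{co:NP}. We do not show that the better competitor survives when its advantage is small, and we do not treat infinite populations of the other species.

Theorem \ref{th:LV} is a special case of the next result. A function $g:[0,1]\to[0,\infty)$ is \emph{superadditive} if $g(u)+g(v)\leq g(u+v)$ whenever $u+v\leq1$. Every nonnegative convex function vanishing at zero is superadditive.

\begin{theor} --\label{th:general}
Assume that $\beta\leq g\leq\delta$ for a superadditive function $g$ which is positive on $(0,1]$. Then the conclusions of Theorem \ref{th:LV} hold for the process \eqref{eq:generator}.
\end{theor}
This covers the $q$-voter model for every real $q\geq1$. The proof also works for some rules that update several sites at once, as we show for the Sznajd model at the end of Section \ref{sec:extinction}.

Strictly above the diagonal, the bound on the mean can be improved. The idea is that the long-run mean of the symmetric model, which is finite by Theorem \ref{th:LV}, can replace the population size as a Lyapunov function.

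\begin{theor} --\label{th:strict}
Consider the Lotka--Volterra model with $\alpha_1>\max(1,\alpha_0)$ and a symmetric, irreducible kernel with finite range. Then $E\,(\card\xi_t^A)\to0$ as $t\to\infty$, for every finite $A$.
\end{theor}

Disjointness also gives lower bounds, since the contributions of different initial clusters can be added without double counting. We apply this to the zero-temperature Ising model on a graph. Each vertex, at rate one, adopts the type held by the majority of its neighbors, and ties are broken by a fair coin.

Call a graph \emph{one-dimensional periodic} if it is connected and locally finite, has vertex set $\Z\times\{1,\ldots,k\}$, and is invariant under the shift of the first coordinate. It has the \emph{shrink property} if every nonempty finite set $S$ contains a vertex with at least as many neighbors outside $S$ as in $S$. For initial density $1/2$, De Santis \cite{DS} proved that the shrink property is necessary and sufficient for all vertices to change type infinitely often. He conjectured that the restriction on the density can be removed. This is classical on $\Z$, where the process is the voter model \cite{A}. On $\Z^2$ it cannot be removed: no vertex fixates at density $1/2$ \cite{NNS}, while all vertices fixate at densities close to one \cite{FSS}.

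\begin{theor} --\label{th:ising}
Start the zero-temperature Ising model on a one-dimensional periodic graph from the product measure with any density $\rho\in(0,1)$. Almost surely every vertex changes type infinitely often if and only if the graph has the shrink property.
\end{theor}

\section{Proof of Theorems \ref{th:LV} and \ref{th:general} (superadditive rates)}
\label{sec:extinction}

The proof has three steps. We construct the coupling, use it to bound the mean, and deduce extinction. The last two steps are stated in a form that will serve again in Section \ref{sec:ising}.

Assume that $\beta\leq g\leq\delta$ as in Theorem \ref{th:general}. Being nonnegative and superadditive, $g$ is nondecreasing and $g(0)=0$. For $u>0$, the integer $n=\lfloor1/u\rfloor$ satisfies $n\geq1/(2u)$ and $n\,g(u)\leq g(1)$, so $g(u)\leq2g(1)\,u$. The total birth rate in a finite configuration $A$ is therefore at most
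\begin{equation}\label{eq:births}
 2g(1)\,\sum_{x\in\Z^d}f(x,A)\ =\ 2g(1)\,\card A.
\end{equation}
By comparison with a Yule process, \eqref{eq:generator} defines a nonexplosive chain on finite sets.

\begin{lemma} --\label{lem:coupling}
Under the assumptions of Theorem \ref{th:general}, the process admits disjoint couplings.
\end{lemma}
\begin{proof}
We define a chain on $k$-tuples $(A_1,\ldots,A_k)$ of pairwise disjoint finite sets. Fix a site $x$ and write $u_i=f(x,A_i)$. There are two kinds of transitions at $x$.
\begin{enumerate}
\item For each $i$ with $x\notin A_i$, at rate $\beta(u_i)$, site $x$ is added to $A_i$ and removed from the set that contained it, if there is one.
\item If $x\in A_j$ then, at rate
$$ \delta(1-u_j)\ -\ \sum_{i\neq j}\,\beta(u_i), $$
site $x$ is removed from $A_j$ and added to no set.
\end{enumerate}
Both transitions preserve disjointness. Since the sets are disjoint, $\sum_{i\neq j}u_i\leq1-u_j$. Hence
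$$ \sum_{i\neq j}\beta(u_i)\ \leq\ \sum_{i\neq j}g(u_i)\ \leq\ g\bigg(\sum_{i\neq j}u_i\bigg)\ \leq\ g(1-u_j)\ \leq\ \delta(1-u_j), $$
so the second rate is nonnegative. The chain does not explode, by \eqref{eq:births} and the boundedness of $\delta$.

Now consider the $j$th set alone. A site $x\notin A_j$ is added to it at rate $\beta(u_j)$. A site $x\in A_j$ is removed by transitions of either kind, at total rate $\delta(1-u_j)$. These rates depend only on $A_j$ and agree with \eqref{eq:generator}, so each coordinate has the required law.
\end{proof}

The second step is a counting argument in the spirit of the mass transport principle.

\begin{lemma} --\label{lem:counting}
Consider a chain on the finite subsets of a countable set $V$ which admits disjoint couplings and whose rates are invariant under a group $\Gamma$ of permutations of $V$. Let $A$ and $D$ be finite sets and let $\Lambda\subset\Gamma$. Assume that the sets $\gamma A$, $\gamma\in\Lambda$, are pairwise disjoint, and that the sets $\gamma^{-1}D$, $\gamma\in\Lambda$, cover $V$. Then
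$$ E\,(\card\xi_t^A)\ \leq\ \card D\qquad\hbox{for all } t\geq0. $$
\end{lemma}
\begin{proof}
Fix $y\in V$. Under a disjoint coupling of finitely many of the processes $\xi^{\gamma A}$, the events $\{y\in\xi_t^{\gamma A}\}$ are mutually exclusive. Taking the supremum over finite subsets of $\Lambda$ and using invariance, we get
$$ \sum_{\gamma\in\Lambda}P\,(\gamma^{-1}y\in\xi_t^A)\ =\ \sum_{\gamma\in\Lambda}P\,(y\in\xi_t^{\gamma A})\ \leq\ 1. $$
Sum this over $y\in D$. By the covering assumption, the term $P\,(z\in\xi_t^A)$ appears at least once on the left for every $z\in V$.
\end{proof}

\begin{lemma} --\label{lem:extinction}
Consider a nonexplosive chain on finite sets for which $\varnothing$ is absorbing. Assume that there are constants $0<c\leq C$ such that, from every nonempty $S$, the total jump rate is at most $C\card S$ and the rate of jumps that decrease the cardinality is at least $c$. If $\sup_tE\,(\card\xi_t^A)<\infty$, then the process started from $A$ dies out almost surely.
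\end{lemma}
\begin{proof}
Let $\phi(S)$ be the probability of dying out from $S$. By requiring that every jump until absorption decreases the cardinality, we obtain
$$ \phi(S)\ \geq\ (c/(Cn))^n\qquad\hbox{whenever } 1\leq\card S\leq n. $$
By L\'evy's zero--one law, $\phi(\xi_t^A)\to0$ along integer times almost surely on the event that the process does not die out. On that event, $\card\xi_t^A$ therefore tends to infinity along integer times. Since the means are bounded, Fatou's lemma shows that the event has probability zero.
\end{proof}

We can now prove Theorem \ref{th:general}. Let $A$ be finite and nonempty, and let $\Gamma=\Z^d$ act by translations. If $B\supset A$ is a box with $n_i$ sites in direction $i$, Lemma \ref{lem:counting} applies with $D=B$ and $\Lambda=n_1\Z\times\cdots\times n_d\Z$. This gives the first bound in \eqref{eq:bound}.

For the second bound we use Ruzsa's covering argument \cite{R}. Let $\Lambda$ be a maximal subset of $\Z^d$ such that the sets $A+u$, $u\in\Lambda$, are pairwise disjoint. For every $z$, the set $A-z$ meets some $A+u$ with $u\in\Lambda$, so $z\in(A-A)-u$. Hence Lemma \ref{lem:counting} applies with $D=A-A$.

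It remains to check the assumptions of Lemma \ref{lem:extinction}. The bound on the total rate follows from \eqref{eq:births} and the boundedness of $\delta$. Fix $v$ with $p(v)>0$. Since $v\neq0$, every nonempty finite set $S$ contains a site $x$ with $x+v\notin S$. This site is removed at rate at least $g(p(v))>0$. Theorem \ref{th:general} follows.

Finally, if $\alpha_1\geq\max(1,\alpha_0)$, the function $\delta$ in \eqref{eq:LV} is superadditive, positive on $(0,1]$, and at least $\beta$. Taking $g=\delta$ proves Theorem \ref{th:LV}. \medskip

The same conclusions hold for the Sznajd model \cite{SS,SSO} on $\Z^d$. In that model each edge $\{y,z\}$ is selected at rate one and, if its endpoints agree, all their neighbors adopt their type. Equivalently, each neighbor $x$ takes the majority type among $x,y,z$. Two disjoint sets cannot both contain a majority of these three sites, so using the same Poisson clocks for all initial sets gives a disjoint coupling. Moreover, if $x\in S$ has maximal first coordinate, selecting the edge $\{x+e_1,x+2e_1\}$ removes $x$ and adds nothing. Lemmas \ref{lem:counting} and \ref{lem:extinction} thus apply as above.

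\section{Proof of Theorem \ref{th:strict} (unequal competitors)}

Increasing $\alpha_0$ to $\max(1,\alpha_0)$ increases the birth rates and produces an attractive process. By the basic coupling \cite[Theorem III.1.5]{L}, we may therefore assume that $1\leq\alpha_0<\alpha_1$.

We construct $\xi_t$ together with the symmetric process $\eta_t$ with parameters $(\alpha_1,\alpha_1)$, using a graphical representation \cite{H}. For all sites $x,y,z$, independent Poisson processes produce the following updates.
\begin{enumerate}
\item At rate $p(y-x)$, site $x$ copies site $y$ in both processes.
\item At rate $(\alpha_0-1)\,p(y-x)\,p(z-x)$, site $x$ takes the majority of the types at $x,y,z$ in both processes.
\item At rate $(\alpha_1-\alpha_0)\,p(y-x)\,p(z-x)$, the value $\eta(x)$ is replaced by $\maj(\eta(x),\eta(y),\eta(z))$, while $\xi(x)$ is replaced by $\min\{\xi(x),\maj(\xi(x),\xi(y),\xi(z))\}$.
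\end{enumerate}
Here $y=z$ is allowed. Summing over $y$ and $z$ gives the rates \eqref{eq:LV}. All these maps are monotone and send disjoint sets to disjoint sets. Consequently,
\begin{equation}\label{eq:super}
 \xi_t^A\subset\eta_t^A\qquad\hbox{and}\qquad
 \card\eta_t^{A\cup\{x\}}\ \geq\ \card\eta_t^A+\card\eta_t^{\{x\}}\quad\hbox{for } x\notin A.
\end{equation}
Let $m(t)=E\,(\card\xi_t^{\{0\}})$. We first show that $m(t)$ converges, using the dual process of an attractive spin system introduced by Gray \cite{G}.

\begin{lemma} --\label{lem:limit}
The limit of $m(t)$ as $t\to\infty$ exists.
\end{lemma}
\begin{proof}
The random function $F_t(A)=\ind\{0\in\xi_t^A\}$ is monotone, and it cannot equal one on two disjoint sets. Hence $F_t(\{x\})=1$ if and only if $F_t$ is the coordinate function $A\mapsto\ind\{x\in A\}$. By translation invariance,
$$ m(t)\ =\ \sum_{x\in\Z^d}P\,(F_t(\{x\})=1)\ =\ P\,(F_t\hbox{ is a coordinate function}). $$
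Read the updates backwards from time $t$. This shows that $F_t$ has the law at time $t$ of a Markov chain on Boolean functions of finitely many sites. The chain starts from the coordinate function of the origin, and jumps from $F$ to $F\circ M$ at the rate of the update map $M$. Its jump rate is at most $\alpha_1$ times the number of sites on which $F$ depends, and each jump adds at most two sites, so it does not explode.

The rates are translation invariant, so the chain taken modulo translations is again a Markov chain on a countable set. The coordinate functions form a single state $o$ of this chain, and $m(t)$ is the transition probability from $o$ to $o$ in time $t$. Transition probabilities of a continuous-time chain on a countable set converge as $t\to\infty$; see \cite[Section II.10]{C}.
\end{proof}

\begin{lemma} --\label{lem:liminf}
We have $\liminf_{t\to\infty}m(t)=0$.
\end{lemma}
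\begin{proof}
For finite $A$, define
$$ h(A)\ =\ \liminf_{t\to\infty}\,E\,(\card\eta_t^A)\qquad\hbox{and}\qquad h_0\ =\ h(\{0\}). $$
These numbers are finite by Theorem \ref{th:LV}. If $h_0=0$, the lemma follows from the inclusion in \eqref{eq:super}, so assume that $h_0>0$. The inequality in \eqref{eq:super} gives
$$ h(A\cup\{x\})-h(A)\ \geq\ h_0\qquad\hbox{for all } x\notin A. $$
By the Markov property and Fatou's lemma, $E\,h(\eta_s^A)\leq h(A)$ for all $s>0$. Since $h\geq0$, we may keep on the left only the terms coming from $A$ and from the finitely many states reachable from $A$ in one jump. Subtracting $h(A)$, dividing by $s$ and letting $s\to0$, we get $L_\eta h\leq0$, where $L_\eta$ is the generator of $\eta_t$.

Fix $v$ with $p(v)>0$, and let $N(A)=\card\{x\notin A:x+v\in A\}$. The generator $L_\xi$ of $\xi_t$ differs from $L_\eta$ only in the birth rates, so
$$ L_\xi h(A)\ =\ L_\eta h(A)-(\alpha_1-\alpha_0)\sum_{x\notin A}f(x,A)^2\,[h(A\cup\{x\})-h(A)]\ \leq\ -c\,N(A), $$
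where $c=(\alpha_1-\alpha_0)\,p(v)^2\,h_0>0$. Apply Dynkin's formula up to the minimum of $t$ and the time of the $n$th jump, use $h\geq0$, and let $n,t\to\infty$. This gives
\begin{equation}\label{eq:integral}
 \int_0^\infty E\,N(\xi_t^{\{0\}})\,dt\ \leq\ h_0/c\ <\ \infty.
\end{equation}

We now compare $N$ with the population size. Let $r$ be the range of $p$ in the supremum norm. For $e\in\{\pm e_1,\ldots,\pm e_d\}$, put $W(A)=\sum_{x\in A}\exp(e\cdot x)$. Since $\beta(u)\leq\alpha_0u$, we have $L_\xi W\leq\alpha_0\exp(r)\,W$. With $K=\alpha_0\exp(r)+1$, it follows that $E\,W(\xi_t^{\{0\}})\leq\exp((K-1)t)$. The expected number of sites of $\xi_t^{\{0\}}$ outside the cube $[-Kt,Kt]^d$ is therefore at most $2d\exp(-t)$.

Each line $z+\Z v$ has at most $2Kt+1$ sites in this cube. If it meets a finite set $A$, it contributes at least one to $N(A)$. Hence
$$ m(t)\ \leq\ (2Kt+1)\,E\,N(\xi_t^{\{0\}})\ +\ 2d\exp(-t). $$
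If $\liminf m(t)$ were positive, the integrand in \eqref{eq:integral} would be bounded below by a positive multiple of $1/t$ for large $t$, a contradiction.
\end{proof}

The two lemmas give $m(t)\to0$. Since the kernel is symmetric and irreducible, the event $\{A\subset\xi_1^{\{0\}}\}$ has positive probability for every finite $A$. By monotonicity and the Markov property,
$$ P\,(A\subset\xi_1^{\{0\}})\ E\,(\card\xi_t^A)\ \leq\ m(t+1), $$
which proves Theorem \ref{th:strict}.

\section{Proof of Theorem \ref{th:ising} (one-dimensional graphs)}
\label{sec:ising}

If the shrink property fails, there is a nonempty finite set $S$ in which every vertex has a strict majority of its neighbors in $S$. With positive probability all vertices of $S$ start with the same type, and then they never change. We assume from now on that the shrink property holds.

Write $V=\Z\times\{1,\ldots,k\}$ and let $\theta$ be the shift. The first coordinate of a vertex is called its \emph{level}, and $r$ denotes the largest difference between the levels of two neighbors. We construct the process $\sigma_t^A$ from all initial sets $A$ at once. At rate one, each vertex $x$ chooses a neighbor $y$ uniformly at random. It then adopts the majority type among its neighbors, or the type of $y$ in case of a tie. In a tie the type of $y$ is a fair coin, so the law is the required one. The update maps are monotone and commute with taking complements. In particular, they send disjoint sets to disjoint sets.

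The first goal is to find a finite set whose expected size does not decay. A \emph{cut} is a set $H\subset V$ that contains all vertices of sufficiently negative level and none of sufficiently positive level. It is \emph{minimal} if the number of edges between $H$ and $V\setminus H$ takes the smallest possible value among cuts, say $\kappa$. Let $a(H)$ be the highest level of a vertex of $H$.

\begin{lemma} --\label{lem:width}
There is an integer $w\geq1$ such that every minimal cut $H$ contains all vertices of level at most $a(H)-w$.
\end{lemma}
\begin{proof}
Neither $H$ nor $V\setminus H$ has a finite connected component, because moving that component to the other side would lower the number of boundary edges. Let $b$ be the lowest level of a vertex outside $H$. Then there is a path in $H$ from level $a(H)$ to $-\infty$, and a path in $V\setminus H$ from level $b$ to $+\infty$.

Every interval of $r$ consecutive levels in $[b,a(H)]$ meets both paths. By periodicity and connectedness, there is a constant $R$ such that two vertices whose levels differ by at most $r$ are at graph distance at most $R$. So each such interval lies within $rR$ levels of a boundary edge. As there are only $\kappa$ boundary edges, $a(H)-b$ is bounded by a constant.
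\end{proof}

It follows that there are finitely many minimal cuts up to shifts. We call their classes \emph{shapes}. In a minimal cut, no vertex has a strict majority of its neighbors on the other side. A flip at a tie gives another minimal cut, and can be undone by a flip at a tie. So, if we fix a minimal cut $H$, the shape of $\sigma_t^H$ is an irreducible Markov chain on a finite set.

For an integer $\ell\geq w+2r$, Lemma \ref{lem:width} gives $H\subset\theta^\ell H$. Define
$$ D\ =\ \theta^\ell H\setminus H,\qquad H_t\ =\ \sigma_t^H,\qquad H_t'\ =\ \sigma_t^{\theta^\ell H}, $$
$$ T\ =\ \inf\,\{t\geq0:a(H_t')-a(H_t)<w+2r\}. $$
The sets $\theta^{j\ell}D$, $j\in\Z$, partition $V$, so $\card D=k\ell$. Also $H_t\subset H_t'$ by monotonicity.

\begin{lemma} --\label{lem:droplet}
We have $\sigma_t^D=H_t'\setminus H_t$ for all $t<T$. Moreover, if $\ell$ is large enough,
$$ E\,(\card\sigma_t^D\ \ind\{T>t\})\ \geq\ 1\qquad\hbox{for all } t\geq0. $$
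\end{lemma}
\begin{proof}
Before time $T$, Lemma \ref{lem:width} shows that no vertex has neighbors in both $H_t$ and $V\setminus H_t'$. Suppose that the identity holds just before an update of vertex $x$. There are two cases.
\begin{enumerate}
\item No neighbor of $x$ is in $H_t$. Then $x\notin H_t$ after the update. The sets $\sigma_t^D$ and $H_t'$ agree on the neighbors of $x$, so they agree at $x$ after the update.
\item All neighbors of $x$ are in $H_t'$. Then $x\in H_t'$ after the update. The sets $\sigma_t^D$ and $V\setminus H_t$ agree on the neighbors of $x$, so they agree at $x$ after the update.
\end{enumerate}
In both cases the identity is preserved.

Let $Q$ be the generator of the chain of shapes. Let $\mu$ be the function of the shape equal to the rate at which vertices are added to the cut minus the rate at which they are removed, and let $\bar\mu$ be its stationary mean. Since the chain is finite and irreducible, the equation $Q\psi=\bar\mu-\mu$ has a solution $\psi$, which does not depend on $\ell$. The net number of vertices gained by $H_t$, plus $\psi(H_t)-\bar\mu t$, is a martingale. The same holds for $H_t'$, which starts from the same shape. Their difference shows that
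$$ \card(H_t'\setminus H_t)+\psi(H_t')-\psi(H_t) $$
is a martingale. It starts from $k\ell$ and has bounded jumps occurring at a bounded rate. When $T<\infty$, Lemma \ref{lem:width} gives $\card(H_T'\setminus H_T)\leq2k(w+r)$. Optional stopping at $\min(t,T)$ yields
$$ E\,(\card\sigma_t^D\ \ind\{T>t\})\ \geq\ k\ell-2\max|\psi|-2k(w+r), $$
which is at least one for large $\ell$.
\end{proof}

Fix such an $\ell$. Let $\sigma_t$ be the process started from the product measure with density $\rho$, and let $U_n$ be the set of vertices with level in $[-n,n]$.

\begin{lemma} --\label{lem:window}
For every $n\geq0$, we have $\liminf_{t\to\infty}P\,(U_n\subset\sigma_t)\geq\rho^{k\ell}/(k\ell)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:counting} with $A=D$ and $\Lambda=\{\theta^{j\ell}:j\in\Z\}$ gives $E\,(\card\sigma_t^D)\leq k\ell$. Degrees are bounded, and by the shrink property every nonempty finite set loses a vertex at rate at least $1/2$. So Lemma \ref{lem:extinction} shows that $\sigma_t^D$ dies out. Since it is nonempty before time $T$, we get $P\,(T>t)\to0$.

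Let $J(A)$ be the number of integers $j$ such that $\theta^{j\ell}U_n\subset A$. For $t<T$, the set $\sigma_t^D$ contains all vertices with level in $(a(H_t),a(H_t')-w]$, and only vertices with level in $(a(H_t)-w,a(H_t')]$. Hence
$$ J(\sigma_t^D)\ \geq\ \frac{\card\sigma_t^D}{k\ell}-C_n\quad\hbox{on } \{T>t\},\qquad\hbox{where}\quad C_n\ =\ 1+\frac{2(n+w)}{\ell}. $$
By Lemma \ref{lem:droplet}, it follows that $E\,J(\sigma_t^D)\geq1/(k\ell)-C_n\,P\,(T>t)$.

The sets $\sigma_t^{\theta^{j\ell}D}$, $j\in\Z$, are pairwise disjoint, so at most one of them contains $U_n$. They are independent of $\sigma_0$, and the $j$th one is contained in $\sigma_t$ whenever $\theta^{j\ell}D\subset\sigma_0$. Therefore
$$ P\,(U_n\subset\sigma_t)\ \geq\ \sum_{j\in\Z}P\,(\theta^{j\ell}D\subset\sigma_0)\ P\,(U_n\subset\sigma_t^{\theta^{j\ell}D})\ =\ \rho^{k\ell}\,E\,J(\sigma_t^D). $$
Letting $t\to\infty$ gives the result.
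\end{proof}

To conclude, suppose that some vertex $x$ fixates at type 0 with positive probability. The initial types and the updates are independent and identically distributed from level to level, so the process is ergodic under $\theta$. Almost surely, some translate of $x$ then fixates at type 0. Consequently,
$$ \limsup_{t\to\infty}\,P\,(U_n\subset\sigma_t)\ \leq\ P\,(\hbox{no vertex of } U_n \hbox{ fixates at type } 0)\ \to\ 0\quad\hbox{as } n\to\infty. $$
This contradicts Lemma \ref{lem:window}, whose lower bound does not depend on $n$. Exchanging the two types and replacing $\rho$ by $1-\rho$ rules out fixation at type 1, and Theorem \ref{th:ising} is proved.

\end{document}
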